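\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\kan}{\mathbb{M}^{n}(\kappa)}
\newcommand{\kam}{\mathbb{M}^{m}(\kappa)}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Ends of tamed submanifolds]{The ends of tamed submanifolds,\\ by averaging tangent planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tamed submanifold, End, Volume growth, Extrinsic distance, Gauss map}
\subjclass[2020]{Primary 53C20, 53C40; Secondary 53C42}

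\begin{abstract}
We give an elementary proof of the theorem of Bessa, Gimeno and Palmer on the ends and the volume growth of tamed submanifolds $M^m$ of $\R^n$. Averaging the tangent planes of $M$ over a cross-section of an end produces an $m$-plane, and projection maps the cross-section diffeomorphically onto the unit sphere of that plane. This replaces Synge's theorem and the topological and differentiable sphere theorems. It also improves the constants and removes the hypotheses of parity and simple connectivity. The hyperbolic version and the gap theorem follow from the same curvature estimate.
\end{abstract}

\maketitle

\section{Introduction}

A complete manifold whose curvature decays quickly enough has a simple structure at infinity. Greene, Petersen and Zhu \cite{GPZ} showed that faster than quadratic decay forces the manifold to have finitely many ends, each the product of a closed manifold and a half-line. Petrunin and Tuschmann \cite{PT} studied the ends of asymptotically flat manifolds with a cone structure at infinity, and in particular the question of when their cross-sections are spheres.

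Bessa, Gimeno and Palmer \cite{BGP} proved extrinsic counterparts of these results. Let $\varphi\colon M^m\to\kan$ be an isometric immersion of a complete, connected, non-compact manifold into the simply connected space form of curvature $\kappa\le0$. Let $\alpha$ be its second fundamental form and $\rho$ the intrinsic distance to a point $x_0\in M$. Put $S_0(t)=t$, $S_\kappa(t)=\sinh(\sqrt{-\kappa}\,t)/\sqrt{-\kappa}$ for $\kappa<0$, and $C_\kappa=S_\kappa'$. The decay of $\alpha$ is measured by
\[
a(M)=\limsup_{\rho\to\infty}\frac{S_\kappa(\rho)}{C_\kappa(\rho)}\,\|\alpha\|,
\qquad
b(M)=\limsup_{\rho\to\infty}S_\kappa(\rho)C_\kappa(\rho)\,\|\alpha\|,
\]
and $\varphi$ is called \emph{tamed} if $a(M)<1$. Here $\|\alpha\|$ is the maximum of $|\alpha(u,v)|$ over unit vectors $u,v$. It does not exceed the Hilbert--Schmidt norm, so the theorems below hold for that norm as well.

Fix $o\in\kan$. The \emph{extrinsic ball} $D_t\subset M$ is the preimage of the open ball of radius $t$ about $o$. We write $\E(M)$ for the number of ends of $M$ and $\omega_m$ for the volume of the unit ball of $\R^m$. Our purpose is to give a short proof of the main theorem of \cite{BGP}, in the following stronger form.

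\begin{theorem}\label{euc}
Let $\varphi\colon M^m\to\R^n$ be as above, and let $a=a(M)=\limsup_{\rho\to\infty}\rho\|\alpha\|$.
\begin{enumerate}
\item If $a<1$, then $\varphi$ is proper and $M$ is diffeomorphic to the interior of a compact manifold with boundary. For large $R$, the set $M\setminus D_R$ is a disjoint union of finitely many ends $V_i$, and $V_i$ is diffeomorphic to $\partial V_i\times[0,\infty)$.
\item If $m\ge3$ and $a<1/\sqrt3$, then
\begin{align*}
\limsup_{t\to\infty}\frac{\vol(\partial D_t)}{m\omega_mt^{m-1}}
&\le\E(M)\left(\frac{1-a^2}{1-3a^2}\right)^{\frac{m-1}2},\\
\limsup_{t\to\infty}\frac{\vol(D_t)}{\omega_mt^{m}}
&\le\frac{\E(M)}{\sqrt{1-a^2}}\left(\frac{1-a^2}{1-3a^2}\right)^{\frac{m-1}2}.
\end{align*}
\item If $m\ge3$ and
\[
a<\left[\frac{7-\sqrt{33}}8\right]^{1/2}\approx0.396,
\]
then, for large $R$, every end $V_i$ is embedded and is diffeomorphic to $\Sp^{m-1}\times[0,\infty)$.
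\end{enumerate}
\end{theorem}

The same estimates give the hyperbolic statement \cite[Theorem 1.2]{BGP}. Let $B^{\kappa,m}_t$ and $S^{\kappa,m-1}_t$ denote the geodesic ball and sphere of radius $t$ in $\kam$.

\begin{theorem}\label{hyp}
Let $\varphi\colon M^m\to\kan$ be as above, with $\kappa<0$.
\begin{enumerate}
\item If $a(M)<1$, the conclusions of Theorem \ref{euc}(1) hold.
\item If $m\ge3$ and $b(M)<\infty$, then
\[
\limsup_{t\to\infty}\frac{\vol(\partial D_t)}{\vol(S^{\kappa,m-1}_t)}\le\E(M),
\qquad
\limsup_{t\to\infty}\frac{\vol(D_t)}{\vol(B^{\kappa,m}_t)}\le\E(M),
\]
and the fundamental tone satisfies $\lambda^*(M)\le-(m-1)^2\kappa/4$.
\end{enumerate}
\end{theorem}

Assertion (1) is due to Bessa, Jorge and Montenegro \cite{BJM} for $\kappa=0$ and to Bessa and Costa \cite{BC} for $\kappa<0$. It is quoted in \cite{BGP}, and we include its proof. The remaining Euclidean assertions were originally stated as follows.

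\begin{theoremA}[{\cite[Theorem 1.1(2)--(4)]{BGP}}]\label{old}
Let $\varphi\colon M^m\to\R^n$ be as above, with $m\ge3$ and $a=a(M)$. If $a<1/2$, the inequalities of Theorem \ref{euc}(2) hold with $\liminf$ in place of $\limsup$ and with $1/(1-4a^2)$ in place of $(1-a^2)/(1-3a^2)$. If $a^2<(23-\sqrt{337})/32$, and either $m$ is odd or $V_i$ is simply connected, then $V_i$ is homeomorphic to $\Sp^{m-1}\times[0,\infty)$, and diffeomorphic to it when $m\ge5$.
\end{theoremA}

Theorem \ref{euc} contains Theorem \ref{old}, because $(1-a^2)(1-4a^2)\le1-3a^2$ for $a<1/2$, and
\[
\frac{23-\sqrt{337}}{32}<\frac5{32}<\frac{7-\sqrt{33}}8 .
\]

The proof in \cite{BGP} shows that the components $\Sigma$ of a large extrinsic sphere $\partial D_t$ are quarter-pinched. It then applies Synge's theorem, the topological sphere theorem, and the differentiable sphere theorem of Brendle and Schoen \cite{BS}, which rests on the Ricci flow. More recently, Petrunin \cite{P} proved that a closed submanifold of the unit ball with normal curvatures less than $2/\sqrt3$ is homeomorphic to a sphere, and Chodosh and Li \cite{CL} obtained a diffeomorphism. The latter result also relies on \cite{BS}, and a direct application of it to $\Sigma$ covers only part of the range of Theorem \ref{old} (see Remark \ref{normal}).

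We use no sphere theorem and no upper curvature bound. Let $\sigma_y$ be the reflection of $\R^n$ in the linear subspace $T_yM$, and let $\Pi$ be the orthogonal projection onto the sum of the positive eigenspaces of $\int_\Sigma\sigma_y\,dy$. With $o$ as origin, the diffeomorphism from $\Sigma$ to the round sphere is
\[
F=\frac{\Pi\varphi}{|\Pi\varphi|}.
\]
The only comparison result needed to check this is the classical Bishop--Myers estimate, which already serves to prove assertion (2).

Several ingredients come from earlier work. The use of the Gauss equation and Bishop's inequality on extrinsic spheres follows \cite{GP} and \cite{BGP}. The angle bound in Lemma \ref{radial} is known from \cite{KS} and \cite{BJM}; here it comes, together with properness, from a single identity along a geodesic. Recognizing a sphere through a local diffeomorphism onto the round one goes back to Hadamard and was used for pinched manifolds by Ruh \cite{R}. Averaging was used in that setting by Grove, Karcher and Ruh \cite{GKR}, and our plane is the usual extrinsic mean on a Grassmannian. Finally, Step 3 in Section \ref{sec-euc} is the qualitative part of the Davis--Kahan $\tan2\Theta$ theorem \cite{DK} (see also \cite{GKMV}), which we prove directly.

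As in \cite[Theorem 1.3]{BGP}, the volume estimates imply a gap theorem.

\begin{theorem}\label{gap}
Let $\varphi\colon M^m\to\kan$ be as above, with $m\ge3$, $M$ simply connected, and sectional curvatures $K_M\le\kappa$. Suppose that $\kappa=0$ and $a(M)=0$, or that $\kappa<0$ and $b(M)<\infty$. Then $M$ is isometric to $\kam$.
\end{theorem}

\subsection{Outline of the paper}
Section \ref{prelim} contains the estimates for the extrinsic distance and for the curvature and volume of its level sets. Theorem \ref{euc} is proved in Section \ref{sec-euc}. Sections \ref{sec-hyp} and \ref{sec-gap} treat Theorems \ref{hyp} and \ref{gap}.

\section{Preliminaries}\label{prelim}

\subsection{The extrinsic distance function}
Let $r$ denote the distance to $o$ in $\kan$, and also its composition with $\varphi$. Note that $r\le\rho+r(x_0)$. For an ambient vector $v$ at a point of $M$, let $v^\top$ and $v^\perp$ be its components tangent and normal to $M$. The ambient gradient $\bar\nabla r$ is a unit vector, and we call its components $\nabla r$ and $\nabla^\perp r$.

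\begin{lemma}\label{product}
If $\varphi$ is proper and $\nabla r\ne0$ outside a compact set, then the conclusions of Theorem \ref{euc}(1) hold. Moreover, for $t\ge R$ the components of $\partial D_t$ are the $\E(M)$ closed manifolds $V_i\cap\partial D_t$.
\end{lemma}

\begin{proof}
Take $R$ so large that $\nabla r\neq0$ where $r\ge R$. The function $r$ grows with unit speed along the flow of $\nabla r/|\nabla r|^2$. Since $r$ is proper, this flow gives a diffeomorphism $\partial D_R\times[R,\infty)\to M\setminus D_R$ under which $r$ is the second coordinate. The manifold $\{r\le R\}$ is compact, so its boundary $\partial D_R$ has finitely many components.
\end{proof}

\begin{lemma}\label{angle}
Let $x\in\partial D_t$ be a regular point of $r$. If an ambient vector $z$ is orthogonal to $\bar\nabla r$ and to $T_x\partial D_t$, then $|z^\top|\le|\nabla^\perp r|\,|z|$.
\end{lemma}

\begin{proof}
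Assume $|z|=1$ and put $\nu=\nabla r/|\nabla r|$, so that $z^\top=\langle z,\nu\rangle\nu$. Since $z$ and $\bar\nabla r$ are orthonormal,
$\langle z,\nu\rangle^2\le1-\langle\bar\nabla r,\nu\rangle^2=|\nabla^\perp r|^2$.
\end{proof}

\subsection{Tamed submanifolds. An example}
The decay of $\alpha$ will be used through the following pair of inequalities, in which $0<c<1$:
\begin{equation}\label{T}
|\nabla^\perp r|\le c
\quad\text{and}\quad
S_\kappa(r)\|\alpha\|\le c
\qquad\text{on }M\setminus D_R .
\end{equation}

\begin{lemma}\label{radial}
If $\kappa=0$ and $a(M)<c<1$, then $\varphi$ is proper and \eqref{T} holds for large $R$.
\end{lemma}

\begin{proof}
Take $o$ as the origin and fix $c'\in(a(M),c)$. Given $x\in M$, put $\ell=\rho(x)$, and let $\gamma\colon[0,\ell]\to\R^n$ be the image of a unit speed minimizing geodesic from $x_0$ to $x$. Then
\[
(\gamma-s\gamma')'=-s\gamma''=-s\,\alpha(\gamma',\gamma').
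\]
Along this geodesic $s=\rho$, and $\rho\|\alpha\|\le c'$ outside a fixed compact ball. Integrating, we find a constant $C$ independent of $x$ such that, for large $\ell$,
\[
|\varphi(x)-\ell\gamma'(\ell)|\le C+c'\ell\le c\ell .
\]
Hence $r(x)\ge(1-c)\rho(x)$, and $\varphi$ is proper. The same inequality puts the unit vector $\gamma'(\ell)\in T_xM$ within distance $c$ of the line $\R\varphi(x)$. So the sine of the angle between this line and $T_xM$, which is $|\nabla^\perp r|$, is at most $c$. Finally, $r\|\alpha\|\le(\rho+r(x_0))\|\alpha\|\le c$ for large $\rho$.
\end{proof}

\begin{example}
The constant in Theorem \ref{euc}(3) cannot be raised above $1/\sqrt3$. The Veronese surface $\psi\colon\R P^2\to\Sp^4$ has all normal curvatures equal to $2/\sqrt3$ in $\R^5$ (see \cite{P}), hence to $1/\sqrt3$ in $\Sp^4$. Take a regular plane curve $(f(s),h(s))$ with $f>0$ that equals $(|s|,\operatorname{sign}s)$ for large $|s|$. Then $(p,s)\mapsto(f(s)\psi(p),h(s))$ immerses $M=\R P^2\times\R$ in $\R^6$. Both ends are cones over $\R P^2$, on which $\|\alpha\|=1/(\sqrt3\,|s|)$ and $\rho=|s|+O(1)$. Thus $a(M)=1/\sqrt3$.
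\end{example}

\subsection{Curvature and volume of the extrinsic spheres}
In this subsection we assume that $m\ge3$, that $\varphi$ is proper, and that \eqref{T} holds with $c<1/\sqrt3$. Put
\begin{equation}\label{lambda}
\lambda=\left(\frac{1-3c^2}{1-c^2}\right)^{1/2}.
\end{equation}

\begin{proposition}\label{curv}
For $t\ge R$, the sectional curvatures of $\partial D_t$ are at least $\lambda^2/S_\kappa(t)^2$.
\end{proposition}

\begin{proof}
The sphere of radius $t$ about $o$ is totally umbilic and has curvature $S_\kappa(t)^{-2}$. Let $B$ be the second fundamental form of $\partial D_t$ in this sphere, and let $u,v$ be orthonormal vectors tangent to $\partial D_t$. The second fundamental form of the sphere vanishes on the pair $(u,v)$, so $B(u,v)^\perp=\alpha(u,v)$. Lemma \ref{angle}, with $z=B(u,v)$, gives
\begin{equation}\label{offdiag}
(1-c^2)|B(u,v)|^2\le|\alpha(u,v)|^2\le c^2/S_\kappa(t)^2 .
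\end{equation}
The vectors $e_\pm=(u\pm v)/\sqrt2$ are orthonormal too, and
\[
\langle B(u,u),B(v,v)\rangle\ge-\tfrac14|B(u,u)-B(v,v)|^2=-|B(e_+,e_-)|^2 .
\]
By the Gauss equation and \eqref{offdiag},
\[
K(u,v)\ge\frac1{S_\kappa(t)^2}-|B(e_+,e_-)|^2-|B(u,v)|^2\ge\frac{\lambda^2}{S_\kappa(t)^2}.\qedhere
\]
\end{proof}

We recall the Bishop--Myers estimate \cite[Chapters II and III]{Ch}. Let $\Sigma^k$, $k\ge2$, be a closed connected manifold with sectional curvatures at least $\delta^2$, where $\delta>0$, and let $d$ be its distance function. Write its volume element in polar coordinates about a point $x$ as $J(s,\xi)\,ds\,d\xi$, with $J=0$ beyond the cut point. Then $d\le\pi/\delta$, and
\[
s\longmapsto\frac{J(s,\xi)}{(\delta^{-1}\sin\delta s)^{k-1}}
\]
is non-increasing on $(0,\pi/\delta)$ and tends to $1$ as $s\to0$. In particular $\vol(\Sigma)\le\delta^{-k}\vol(\Sp^k)$. Since the denominator is symmetric about $\pi/(2\delta)$, we also obtain
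\begin{equation}\label{cos}
\int_\Sigma\cos\bigl(\delta\,d(x,y)\bigr)\,dy
=\int\!\!\int_0^{\frac{\pi}{2\delta}}\cos(\delta s)\Bigl[J(s,\xi)-J\bigl(\tfrac\pi\delta-s,\xi\bigr)\Bigr]ds\,d\xi\ge0 .
\end{equation}

\begin{corollary}\label{volume}
For $t\ge R$,
\begin{align*}
\vol(\partial D_t)&\le\frac{\E(M)}{\lambda^{m-1}}\,\vol(S^{\kappa,m-1}_t),\\
\vol(D_t)&\le\vol(D_R)+\frac{\E(M)}{\lambda^{m-1}\sqrt{1-c^2}}\,\vol(B^{\kappa,m}_t).
\end{align*}
\end{corollary}

\begin{proof}
For the first inequality, apply the volume bound with $\delta=\lambda/S_\kappa(t)$ to each of the $\E(M)$ components of $\partial D_t$. The second follows by the coarea formula, since $|\nabla r|\ge\sqrt{1-c^2}$ on $M\setminus D_R$.
\end{proof}

\section{Proof of Theorem \ref{euc}}\label{sec-euc}

Assertion (1) follows from Lemmas \ref{radial} and \ref{product}. For assertion (2), take $c\in(a,1/\sqrt3)$ in Lemma \ref{radial} and Corollary \ref{volume}, let $t\to\infty$, and then let $c\to a$.

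For assertion (3), choose $c>a$ with $c^2<(7-\sqrt{33})/8$. Then $c<1/2$ and $4c^4-7c^2+1>0$. By \eqref{lambda}, the last inequality says that
\begin{equation}\label{key}
2c<\lambda .
\end{equation}
Take $o$ as the origin, take $R$ from Lemma \ref{radial}, and let $\Sigma$ be a component of $\partial D_t$ with $t\ge R$. After rescaling we may assume $t=1$. Then $\|\alpha\|\le c$ and $|\nabla^\perp r|\le c$ along $\Sigma$. By Proposition \ref{curv}, the intrinsic distance $d$ of $\Sigma$ satisfies $\lambda d\le\pi$, and \eqref{cos} holds with $\delta=\lambda$.

For $y\in\Sigma$, let $\sigma_yv=v^\top-v^\perp$ be the reflection of $\R^n$ in $T_yM$. Define the symmetric operator
\[
Q=\int_\Sigma\sigma_y\,dy ,
\]
and let $P$ be the span of its eigenvectors with positive eigenvalue.

\medskip
\noindent\emph{Step 1. For a fixed unit vector $v\in\R^n$, the angle $\theta(y)\in[0,\pi/2]$ between $v$ and $T_yM$ is a $c$-Lipschitz function on $\Sigma$.}

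For a unit vector $e$ tangent to $\Sigma$,
\[
e(\sin^2\theta)=e\bigl(|v^\perp|^2\bigr)=-2\langle\alpha(e,v^\top),v^\perp\rangle ,
\]
and the right side is at most $2c\cos\theta\sin\theta$ in absolute value. So $|e(\theta)|\le c$ wherever $0<\theta<\pi/2$. This suffices: a path joining points with different values of $\theta$ has a subarc with the same end values, in whose interior $\theta$ lies strictly between them.

\medskip
\noindent\emph{Step 2. For every $x\in\Sigma$, the form $\langle Qv,v\rangle$ is positive definite on $T_xM$ and negative definite on $(T_xM)^\perp$. In particular, $\dim P=m$.}

Let $v\in T_xM$ be a unit vector. Then $\theta(x)=0$. For $y\ne x$, Step 1 and \eqref{key} give $2\theta(y)<\lambda\,d(x,y)\le\pi$. Hence, by \eqref{cos},
\[
\langle Qv,v\rangle=\int_\Sigma\cos2\theta(y)\,dy>\int_\Sigma\cos\bigl(\lambda\,d(x,y)\bigr)\,dy\ge0 .
\]
If $v$ is instead normal to $M$ at $x$, the same argument applied to $\pi/2-\theta$ gives $-\langle Qv,v\rangle>0$. Thus $Q$ has signature $(m,n-m)$.

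\medskip
\noindent\emph{Step 3. At every $x\in\Sigma$, each non-zero $z\in P$ satisfies $|z^\top|>|z^\perp|$.}

Let $\mu$ be the minimum of $\langle\sigma_xv,v\rangle=|v^\top|^2-|v^\perp|^2$ over the unit vectors of $P$, and let $v$ attain it. Then $\sigma_xv-\mu v$ is orthogonal to $P$, and $P$ contains $Qv$. By the symmetry of $Q$ and Step 2,
\[
\mu\langle Qv,v\rangle=\langle Qv,\sigma_xv\rangle
=\langle Qv^\top,v^\top\rangle-\langle Qv^\perp,v^\perp\rangle>0 .
\]
Since $\langle Qv,v\rangle>0$, we conclude that $\mu>0$.

\medskip
\noindent\emph{Step 4. Let $\Pi$ be the orthogonal projection onto $P$. Then $F=\Pi\varphi/|\Pi\varphi|$ is a diffeomorphism from $\Sigma$ onto the unit sphere $\Sp^{m-1}$ of $P$.}

Fix $x\in\Sigma$ and consider the $m$-plane $W=\R\varphi(x)\oplus T_x\Sigma$. A vector $z$ orthogonal to $W$ has $|z^\top|\le c|z|\le|z|/2$ by Lemma \ref{angle}, while a non-zero $z\in P$ has $|z^\top|>|z|/\sqrt2$ by Step 3. So $P\cap W^\perp=0$. This means that $\Pi\colon W\to P$ is onto, and therefore an isomorphism.

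It follows that $\Pi\varphi(x)\ne0$, and that $\Pi u$ is not a multiple of $\Pi\varphi(x)$ for any non-zero $u\in T_x\Sigma$. In other words, $F$ is well defined and $dF_x$ is injective. As $\Sigma$ is closed and connected, $F$ is a covering of $\Sp^{m-1}$. As $m\ge3$, it is a diffeomorphism.

\medskip
By Step 4, $\partial V_i$ is diffeomorphic to $\Sp^{m-1}$, so $V_i$ is diffeomorphic to $\Sp^{m-1}\times[0,\infty)$ by assertion (1). Step 4 also shows that $\varphi$ is injective on each level set of $r$ in $V_i$, and hence on $V_i$. Being a proper immersion, $\varphi$ embeds $V_i$. \qed

\begin{remark}\label{normal}
With $t=1$ and $|u|=1$, we have $B(u,u)^\perp=\alpha(u,u)+\nabla^\perp r$. So \eqref{T} and Lemma \ref{angle} bound the normal curvatures of $\Sigma$ in $\R^n$ by $\sqrt{(1+3c^2)/(1-c^2)}$. This bound is below the threshold $2/\sqrt3$ of \cite{P,CL} only when $c<1/\sqrt{13}\approx0.277$.
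\end{remark}

\section{Proof of Theorem \ref{hyp}}\label{sec-hyp}

Rescale so that $\kappa=-1$. The field $Y=\bar\nabla\cosh r=\sinh r\,\bar\nabla r$ satisfies $\bar\nabla_uY=(\cosh r)\,u$ for every $u$. Let $\gamma$ be any unit speed minimizing geodesic of $M$ starting at $x_0$.

Suppose $a(M)<c<1$, and choose $s_0$ so that $\|\alpha\|\le c$ where $\rho\ge s_0$. The function $f(s)=\cosh r(\gamma(s))$ satisfies
\[
f''=\cosh r+\langle Y,\alpha(\gamma',\gamma')\rangle\ge1-c\qquad(s\ge s_0),
\]
and $|f'(s_0)|\le\sinh(s_0+r(x_0))$. So $f'$ and $f$ tend to infinity with $s$, uniformly in $\gamma$. Thus $\varphi$ is proper and $\nabla r\ne0$ outside a compact set, and Lemma \ref{product} gives assertion (1). This convexity argument is that of \cite{BJM,BC}.

Now suppose $b(M)<\infty$. Then $a(M)=0$, and $\sinh r\,\|\alpha\|\le Ce^{-\rho}$ for some constant $C$. The normal part of $\bar\nabla_{\gamma'}Y=(\cosh r)\gamma'$ reads
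\[
(\bar\nabla_{\gamma'}Y^\perp)^\perp=-\alpha(\gamma',Y^\top),
\]
and the right side has length at most $Ce^{-s}$. Hence $|Y^\perp|=\sinh r\,|\nabla^\perp r|$ is bounded on $M$. It follows that, for every $c>0$, \eqref{T} holds for large $R$. Letting $t\to\infty$ and then $c\to0$ in Corollary \ref{volume} proves the two volume inequalities.

In particular $\vol(D_t)=O(e^{(m-1)t})$, so $I=\int_Me^{-2qr}$ is finite for $q>(m-1)/2$. The Lipschitz functions $u_T=\max\{e^{-qr}-e^{-qT},0\}$ have compact support. They satisfy $\int_M|\nabla u_T|^2\le q^2I$, and $\int_Mu_T^2\to I$ as $T\to\infty$. Therefore $\lambda^*(M)\le q^2$, and we let $q\to(m-1)/2$. \qed

\section{Proof of Theorem \ref{gap}}\label{sec-gap}

We follow \cite{BGP}. By the Cartan--Hadamard theorem, $M$ is diffeomorphic to $\R^m$, so $\E(M)=1$. Let $B^M_t$ be the geodesic ball of radius $t$ about $x_0$. For a complete simply connected manifold with $K_M\le\kappa\le0$, the G\"unther--Bishop theorem \cite[Chapter III]{Ch} states that the ratio
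\[
\frac{\vol(B^M_t)}{\vol(B^{\kappa,m}_t)}
\]
is non-decreasing and at least $1$, and that it is identically $1$ only if $M$ is isometric to $\kam$. Take $o=\varphi(x_0)$, so that $B_t^M\subset D_t$. By assertion (2) of Theorem \ref{euc} or of Theorem \ref{hyp}, the limit of the ratio is at most $1$. Hence the ratio is identically $1$. \qed

\end{document}
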